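\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Op}{\mathcal{O}_{\mathrm{p}}}
\newcommand{\op}{o_{\mathrm{p}}}
\newcommand{\bx}{\bm x}
\newcommand{\bX}{\bm X}
\newcommand{\bb}{\bm b}
\newcommand{\hbb}{\hat{\bm b}}
\newcommand{\tbb}{\tilde{\bm b}}
\newcommand{\bw}{\bm w}
\newcommand{\be}{\bm e}
\newcommand{\bP}{\bm P}
\newcommand{\bH}{\bm H}
\newcommand{\bN}{\bm N}
\newcommand{\bI}{\bm I}
\newcommand{\bbeta}{\bm\beta}
\newcommand{\bDelta}{\bm\Delta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator*{\argmin}{arg\,min}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
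\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the asymptotics of subsample bagging\\
in robust and logistic regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives an elementary proof of the main results of Bellec and
Koriyama on unregularized M-estimators fitted to overlapping subsamples, when
the dimension is proportional to the sample size. Those results identify the
limiting correlation of two such estimators, estimate it from the data, and
describe the joint law of the two fitted values at a shared observation. We
prove all three under the original assumptions, in both robust and logistic
regression.

A leave-one-out argument shows that training averages of corrected fitted
values behave like expectations at a test point. Applied to the score equation
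and to the trace of the hat matrix, this yields one relation between two
estimators. For equal subsamples it leads to the known system for a single
estimator. For independent subsamples it is the equation for the correlation.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper revisits the theorem of Bellec and Koriyama \cite{BK24} on bagging
in robust and logistic regression, with the aim of simplifying its proof.

\subsection{M-estimation with proportional dimension}

Let $(\bx_i,y_i)_{i\in[n]}$ be iid with $\bx_i\sim N(\bm 0,\bI_p)$, and let
$n,p\to\infty$ with $n/p=\delta$ fixed. The estimator fitted to $I\subset[n]$ is
\begin{equation}\label{eq:estimator}
  \hbb(I)=\argmin_{\bb\in\R^p}\sum_{i\in I}\ell_{y_i}(\bx_i^\top\bb),
\end{equation}
with $\hbb(I)=\bm 0$ if there is no unique minimizer. In robust regression
$\ell_y(u)=\rho(y-u)$ and $y\in\mathcal Y=\R$. In logistic regression
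$\ell_y(u)=\log(1+e^u)-yu$ and $y\in\mathcal Y=\{0,1\}$. Under the assumptions
below, both losses satisfy
\begin{equation}\label{eq:loss}
  |\ell_y'|\le1,\qquad 0<\ell_y''\le 1,\qquad
  \ell_y'(u)\text{ and }\ell_y''(u)\text{ are continuous in }(y,u).
\end{equation}

\subsection{Bagging over subsamples drawn without replacement}

Fix $q\in(0,1)$ and an integer $M$. Draw $I_1,\dots,I_M$ uniformly among the
subsets of $[n]$ of size $qn$, independently of each other and of the data,
and set $\bar\bb=M^{-1}\sum_m\hbb(I_m)$. If $\bbeta^*$ is the true
coefficient vector, then
\[
  \|\bar\bb-\bbeta^*\|^2
  =\frac1{M^2}\sum_{m,m'}(\hbb(I_m)-\bbeta^*)^\top(\hbb(I_{m'})-\bbeta^*).
\]
The theory of a single estimator covers the terms with $m=m'$. The other terms
involve two estimators that share a positive fraction of their data, and they
are the subject of \cite{BK24}.

\subsection{Related work}

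Theorems~\ref{thm:robust} and~\ref{thm:logi} below are Theorems 2.3 and 3.3 of
\cite{BK24}. The proof given there modifies the loss, differentiates the
modified estimator with respect to the design, and bounds the moments of the
derivatives. It then uses a matrix-valued normal approximation, two further
Stein-type moment inequalities, the Gaussian Poincar\'e inequality, and a
contraction estimate for a random fixed-point map. The exact limits of the
norms of one estimator and of its score vector are taken from earlier work.
This strategy is extended to penalized estimators in \cite{KPDTB24}. With a
ridge penalty, \cite{CVD24} treats several resampling schemes through the state
evolution of approximate message passing.

The proof below uses none of these tools. From the theory of a single
estimator it takes two facts, both also used in \cite{BK24}: the estimator is
bounded, and its limiting system has a unique solution. The limits for a single
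estimator are recovered along the way. Apart from textbook facts, the only other
input is the tail bound for the extreme singular values of a Gaussian matrix.

Our ingredients have clear precedents. The leave-one-out description of a
fitted value as a proximal point, and the role of the trace of the inverse
Hessian, are due to El Karoui and coauthors \cite{EBBLY13,EK13}. They were
brought to logistic regression in \cite{SCC19,SC19}, and
Lemma~\ref{lem:curvature} adapts the Hessian bound of \cite{SCC19}. The
corrected fitted values are a form of approximate leave-one-out prediction
\cite{RM20}. The closest statement to Lemma~\ref{lem:loo} is
\cite[Proposition 1.1]{Bel25}, which assumes a strongly convex penalty. The
second-moment argument in Lemma~\ref{lem:lln} is the classical one for stable
learning rules \cite{DW79,BE02}. Leave-one-out approximations are inserted into
the score equation of a single estimator in \cite{MLC19}, and are applied to two
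successively trained estimators in \cite{CL26}. Testing the score equation of
one estimator against the other is already a step of \cite{BK24}, where the
result is evaluated by a second-order Stein inequality. Our contribution is to
show that one qualitative law of large numbers evaluates this identity and gives
the rest of the theorem as well. All three lemmas are proved in full.

\subsection*{Organization}

Sections~\ref{sec:robust} and~\ref{sec:logistic} state the results for the two
models. Section~\ref{sec:proof} proves them together, using the lemmas of
Section~\ref{sec:lemmas}.

\subsection*{Notation}

The matrix $\bX$ has rows $\bx_1,\dots,\bx_n$, and $\|\cdot\|$ is the Euclidean
or the operator norm. The symbols $\to^P$, $\op$ and $\Op$ have their usual
meanings, and ``with high probability'' means with probability tending to one.
For $\gamma\ge0$, the point $u=\prox[\gamma\ell_y](z)$ is the unique solution of
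$u+\gamma\ell_y'(u)=z$. With this $u$, put
\begin{equation}\label{eq:r}
  r_\gamma(y,z)=z-u=\gamma\ell_y'(u),\qquad
  r_\gamma'(y,z)=\frac{\partial r_\gamma}{\partial z}(y,z)
  =\frac{\gamma\ell_y''(u)}{1+\gamma\ell_y''(u)} .
\end{equation}
By \eqref{eq:loss}, both functions are continuous in $(\gamma,y,z)$, with
$|r_\gamma|\le\gamma$ and $0\le r_\gamma'\le1$.

\section{Robust regression}\label{sec:robust}

\begin{assumption}\label{as:robust}
The constants satisfy $q\in(0,1)$ and $q\delta>1$. The responses are
$y_i=\bx_i^\top\bbeta^*+\eps_i$, where $\eps_i$ is independent of $\bx_i$ and
distributed as a fixed variable $\eps$ with $\PP(\eps\ne0)>0$. The loss is
$\ell_y(u)=\rho(y-u)$, where $\rho\in C^2(\R)$ is minimized at $0$,
$|\rho'|\le1$ and $0<\rho''\le1$.
\end{assumption}

No moment of $\eps$ is assumed. Replacing each $y_i$ by $\eps_i$ subtracts
$\bbeta^*$ from the estimator and leaves the residuals unchanged.

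\subsection{Existing results used in robust regression}

Let $G\sim N(0,1)$ be independent of $\eps$. After a Gaussian integration by
parts, the system of \cite{EBBLY13,DM16} reads
\begin{equation}\label{eq:system_robust}
  \sigma^2=q\delta\,\E[r_\gamma(\eps,\sigma G)^2],\qquad
  1=q\delta\,\E[r_\gamma'(\eps,\sigma G)].
\end{equation}
We use two known facts under Assumption~\ref{as:robust}.
\begin{itemize}
\item[(U)] The system \eqref{eq:system_robust} has exactly one solution
$(\sigma,\gamma)\in(0,\infty)^2$ \cite[Theorem 2.1]{BK23}.
\item[(B)] There is a constant $B$ such that, for deterministic sets $K$ with
$|K|/p\to q\delta$, with high probability the minimizer $\hbb(K)$ exists and
$\|\hbb(K)-\bbeta^*\|\le B$. Indeed this norm has a finite limit in probability
\cite{TAH18,BK23}.
\end{itemize}

\subsection{The fixed-point equation and its solution}

Let $(\sigma,\gamma)$ be given by (U). For $t\in[-1,1]$ define
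\begin{equation}\label{eq:F}
  F(t)=\frac{q^2\delta}{\sigma^2}\,
  \E\bigl[r_\gamma(\eps,\sigma G)\,r_\gamma(\eps,\sigma\tilde G)\bigr],
  \qquad
  \begin{pmatrix}G\\ \tilde G\end{pmatrix}\sim
  N\Bigl(\bm 0,\begin{pmatrix}1&t\\ t&1\end{pmatrix}\Bigr),
\end{equation}
with $(G,\tilde G)$ independent of $\eps$. We call $(G,\tilde G)$ a standard
normal pair with correlation $t$.

\begin{proposition}\label{prop:eta}
The function $F$ is continuous and has exactly one fixed point $\eta$ in
$[-1,1]$. It satisfies $0\le\eta\le q$.
\end{proposition}

\begin{proof}
We use a convexity argument familiar from state evolution \cite{DM16}. Given
$\eps$, expand $g\mapsto r_\gamma(\eps,\sigma g)$ in the orthonormal Hermite
polynomials $\phi_k$. Since $\E[\phi_k(G)\phi_l(\tilde G)]=t^k\bm 1\{k=l\}$, we
get $F(t)=\sum_{k\ge0}c_kt^k$ with $c_k\ge0$. By \eqref{eq:system_robust},
$\sum_kc_k=F(1)=q$, so $F$ is continuous. For $t<0$ we have $t^k\ge t$, hence
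$F(t)\ge qt>t$. On $[0,1]$ the function $F(t)-t$ is convex, nonnegative at $0$
and negative at $1$. It therefore has exactly one zero $\eta$, and
$\eta=F(\eta)\le q$.
\end{proof}

\subsection{Main result in robust regression}

With $d_i=\ell_{y_i}''(\bx_i^\top\hbb(I))$, define the observable quantity
\begin{equation}\label{eq:gamma_hat}
  \hat\gamma(I)=p\Big/\sum_{i\in I}\Bigl[d_i-d_i^2\,\bx_i^\top
  \Bigl(\sum_{l\in I}d_l\bx_l\bx_l^\top\Bigr)^{-1}\bx_i\Bigr].
\end{equation}

\begin{theorem}[Bellec and Koriyama]\label{thm:robust}
Suppose Assumption~\ref{as:robust} holds. Let $I$ and $\tilde I$ be uniform
random subsets of $[n]$ of size $qn$, independent of each other and of the
data. Then
\begin{equation}\label{eq:overlap_robust}
  (\hbb(I)-\bbeta^*)^\top(\hbb(\tilde I)-\bbeta^*)\to^P\sigma^2\eta,\qquad
  \frac{(\hbb(I)-\bbeta^*)^\top(\hbb(\tilde I)-\bbeta^*)}
       {\|\hbb(I)-\bbeta^*\|\,\|\hbb(\tilde I)-\bbeta^*\|}\to^P\eta .
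\end{equation}
The limits can be estimated from the data:
\begin{equation}\label{eq:estimation}
  \frac{\hat\gamma(I)\hat\gamma(\tilde I)}p\sum_{i\in I\cap\tilde I}
  \ell_{y_i}'(\bx_i^\top\hbb(I))\,\ell_{y_i}'(\bx_i^\top\hbb(\tilde I))
  \to^P\sigma^2\eta,\qquad
  \frac{\hat\gamma(I)^2}p\sum_{i\in I}\ell_{y_i}'(\bx_i^\top\hbb(I))^2
  \to^P\sigma^2 .
\end{equation}
For each $i\in I\cap\tilde I$ there is a standard normal pair
$(G_i,\tilde G_i)$ with correlation $\eta$, independent of $\eps_i$, such that
\begin{equation}\label{eq:law_robust}
  \max_{i\in I\cap\tilde I}\E\Bigl[1\wedge\Bigl\|
  \begin{pmatrix}\bx_i^\top(\hbb(I)-\bbeta^*)\\
                 \bx_i^\top(\hbb(\tilde I)-\bbeta^*)\end{pmatrix}
  -\begin{pmatrix}\prox[\gamma\ell_{\eps_i}](\sigma G_i)\\
                  \prox[\gamma\ell_{\eps_i}](\sigma\tilde G_i)\end{pmatrix}
  \Bigr\|\;\Big|\;I,\tilde I\Bigr]\to^P0 .
\end{equation}
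\end{theorem}

The squared error of the bagged estimate thus tends to
$\sigma^2/M+(1-1/M)\sigma^2\eta$.

\section{Logistic regression}\label{sec:logistic}

\subsection{Existing results used in logistic regression}

Suppose that $\PP(y_i=1\mid\bx_i)=1/(1+e^{-\bx_i^\top\bbeta^*})$, where
$\|\bbeta^*\|=\nu>0$ is fixed. Put $\bw=\bbeta^*/\nu$ and
$\bP=\bI_p-\bw\bw^\top$. Let $(y,U)$ have the law of $(y_i,\bx_i^\top\bw)$, and
let $G\sim N(0,1)$ be independent of it. The threshold $h(\nu)\ge2$ for the
existence of the maximum likelihood estimate \cite{CS20} is given by
$1/h(\nu)=\min_{t\in\R}\E[(G-t(2y-1)U)_+^2]$.

\begin{assumption}\label{as:logi}
The data follow this model, $\ell_y$ is the logistic loss, $q\in(0,1)$ and
$q\delta>h(\nu)$.
\end{assumption}

The system of \cite{SC19}, in the form of \cite{KB25} after a Gaussian
integration by parts, is
\begin{equation}\label{eq:system}
\begin{aligned}
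  \sigma^2&=q\delta\,\E[r_\gamma(y,aU+\sigma G)^2],\\
  0&=\E[U\,r_\gamma(y,aU+\sigma G)],\\
  1&=q\delta\,\E[r_\gamma'(y,aU+\sigma G)].
\end{aligned}
\end{equation}
Under Assumption~\ref{as:logi} the two known facts take the following form.
\begin{itemize}
\item[(U)] The system \eqref{eq:system} has exactly one solution
$(a,\sigma,\gamma)\in\R\times(0,\infty)^2$ \cite[Theorem 2.7]{KB25}.
\item[(B)] There is a constant $B$ such that, for deterministic sets $K$ with
$|K|/p\to q\delta$, with high probability the minimizer $\hbb(K)$ exists and
$\|\hbb(K)\|\le B$. This follows from \cite[Theorems 1 and 2]{SC19}, after a
rotation that makes the coordinates of $\bbeta^*$ equal.
\end{itemize}

\subsection{Main result in logistic regression}

In place of \eqref{eq:F}, let
\begin{equation}\label{eq:F_logi}
  F(t)=\frac{q^2\delta}{\sigma^2}\,
  \E\bigl[r_\gamma(y,aU+\sigma G)\,r_\gamma(y,aU+\sigma\tilde G)\bigr],
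\end{equation}
where $(G,\tilde G)$ is a standard normal pair with correlation $t$, independent
of $(y,U)$. Proposition~\ref{prop:eta} holds for this $F$: in its proof,
condition on $(y,U)$ instead of $\eps$. Let $\eta\in[0,q]$ be the fixed point.

\begin{theorem}[Bellec and Koriyama]\label{thm:logi}
Suppose Assumption~\ref{as:logi} holds, and draw $I,\tilde I$ as in
Theorem~\ref{thm:robust}. Then
\begin{equation}\label{eq:overlap}
  \hbb(I)^\top\bP\hbb(\tilde I)\to^P\sigma^2\eta,\qquad
  \frac{\hbb(I)^\top\bP\hbb(\tilde I)}{\|\bP\hbb(I)\|\,\|\bP\hbb(\tilde I)\|}
  \to^P\eta,
\end{equation}
and \eqref{eq:estimation} holds. Let $U_i=\bx_i^\top\bw$. For each
$i\in I\cap\tilde I$ there is a standard normal pair $(G_i,\tilde G_i)$ with
correlation $\eta$, independent of $(y_i,U_i)$, such that
\begin{equation}\label{eq:law}
  \max_{i\in I\cap\tilde I}\E\Bigl[1\wedge\Bigl\|
  \begin{pmatrix}\bx_i^\top\hbb(I)\\ \bx_i^\top\hbb(\tilde I)\end{pmatrix}
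  -\begin{pmatrix}\prox[\gamma\ell_{y_i}](aU_i+\sigma G_i)\\
                  \prox[\gamma\ell_{y_i}](aU_i+\sigma\tilde G_i)\end{pmatrix}
  \Bigr\|\;\Big|\;I,\tilde I\Bigr]\to^P0 .
\end{equation}
\end{theorem}

\begin{remark}
In \cite{BK24}, the counterparts of \eqref{eq:system_robust}, \eqref{eq:F} and
\eqref{eq:law_robust} are written in the normalization $\bbeta^*=\bm 0$ used in
its proof. We have made the centering explicit. We have also corrected misprints
in the second factor of \eqref{eq:F} and in the last two lines of
\eqref{eq:system}, following the proof in \cite{BK24} and the system in
\cite{KB25}, respectively.
\end{remark}

\section{Proof of the main results}\label{sec:proof}

In robust regression, take $\bbeta^*=\bm 0$ by translation, and set
$\bw=\bm 0$, $\bP=\bI_p$, $U=0$ and $a=0$. Then \eqref{eq:system}--\eqref{eq:law}
reduce to their counterparts in Section~\ref{sec:robust}, so one proof covers
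both theorems. In both models $\bP\bx_j$ is independent of $(y_j,U_j)$, where
$U_j=\bx_j^\top\bw$.

From now on, sets and indices are deterministic and may depend on $n$ in any
way. A limit that holds along every sequence of choices holds uniformly over
the choices. For the random sets of the theorems, $|I\cap\tilde I|$ is
hypergeometric with mean $q^2n$ and variance at most $n$, so it is within
$n^{3/4}$ of $q^2n$ with high probability. By conditioning, it suffices to treat
deterministic sets of size $qn$ with $|I\cap\tilde I|/n\to q^2$. This last
condition is not imposed until Step~3.

\paragraph{Corrected fitted values.}
Let $(\bx_0,y_0)$ be an independent test observation, and let $\E_0$ integrate
over it alone. For $K\subset[n]$ with $|K|\ge p$ and for $0\le j\le n$, define
\begin{equation}\label{eq:z}
\begin{gathered}
  \bH_K(\bb)=\sum_{l\in K}\ell_{y_l}''(\bx_l^\top\bb)\,\bx_l\bx_l^\top,\qquad
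  \tau(K)=\tr\bigl[\bH_K(\hbb(K))^{-1}\bigr],\\
  z_j(K)=\bx_j^\top\hbb(K)
  +\bm 1\{j\in K\}\,\tau(K)\,\ell_{y_j}'(\bx_j^\top\hbb(K)).
\end{gathered}
\end{equation}
The inverse exists almost surely because $\ell_y''>0$. Write $\hbb,\tau,z_j$
when $K=I$, and $\tbb,\tilde\tau,\tilde z_j$ when $K=\tilde I$. Put
\[
  R_j=r_\tau(y_j,z_j),\qquad R_j'=r_\tau'(y_j,z_j),\qquad
  \tilde R_j=r_{\tilde\tau}(y_j,\tilde z_j).
\]
Comparing \eqref{eq:z} with \eqref{eq:r} gives, for $j\in I$,
\begin{equation}\label{eq:exact}
  \bx_j^\top\hbb=z_j-R_j,\qquad R_j=\tau\ell_{y_j}'(\bx_j^\top\hbb),\qquad
  R_j'=\frac{\tau d_j}{1+\tau d_j},
\end{equation}
while $\bx_j^\top\hbb=z_j$ for $j\notin I$. The same holds for $\tilde I$.

Lemma~\ref{lem:loo} shows that $\tau=\Op(1)$, and that deleting any one
observation, even the $j$th, changes $z_j$ by only $\op(1)$.
Lemma~\ref{lem:lln} deduces that the vectors
$\xi_j=(y_j,U_j,z_j,\tilde z_j,\tau,\tilde\tau)$ obey a law of large numbers:
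\begin{equation}\label{eq:lln}
  \frac1p\sum_{j\in S}f(\xi_j)=\frac{|S|}p\,\E_0[f(\xi_0)]+\op(1)
\end{equation}
for every $S\subset[n]$ and every continuous $f$ such that
\begin{equation}\label{eq:moment}
  \frac1n\sum_{j=1}^nf(\xi_j)^2+\E_0[f(\xi_0)^2]=\Op(1).
\end{equation}
We apply this with $f(\xi_j)$ equal to $R_j'$, $R_jU_j$, $R_j\tilde z_j$ and
$R_j\tilde R_j$. These satisfy \eqref{eq:moment} by (B), because $|R_j|\le\tau$,
$|\tilde R_j|\le\tilde\tau$ and $\|\bX\|=\Op(\sqrt n)$.

\paragraph{Step 1: the hat matrix and the score equation.}
For $j\in I$ let $\kappa_j=\bx_j^\top\bH_{I\setminus\{j\}}(\hbb)^{-1}\bx_j$. By
the Sherman--Morrison formula,
$\bx_j^\top\bH_I(\hbb)^{-1}\bx_j=\kappa_j/(1+\kappa_jd_j)$. Hence
\[
  p=\tr\bigl[\bH_I(\hbb)^{-1}\bH_I(\hbb)\bigr]
   =\sum_{j\in I}\frac{\kappa_jd_j}{1+\kappa_jd_j},\qquad
  \frac p{\hat\gamma(I)}=\sum_{j\in I}\frac{d_j}{1+\kappa_jd_j}.
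\]
All summands lie in $[0,1]$ and are $1$-Lipschitz in $\kappa_j$. By
Lemma~\ref{lem:loo}, $\max_{j\in I}\E[1\wedge|\kappa_j-\tau|]\to0$, so replacing
each $\kappa_j$ by $\tau$ changes the sums by $\op(n)$. Thus both $1$ and
$\tau/\hat\gamma(I)$ equal $p^{-1}\sum_{j\in I}R_j'+\op(1)$. With
\eqref{eq:lln}, this gives
\begin{equation}\label{eq:trace}
  q\delta\,\E_0[R_0']\to^P1,\qquad \tau/\hat\gamma(I)\to^P1 .
\end{equation}

With high probability $\hbb$ solves the score equation, which by
\eqref{eq:exact} reads $\sum_{j\in I}R_j\bx_j=\bm 0$. Its inner products with
$\bw$ and with $\tbb$ are
\begin{equation}\label{eq:score}
  \sum_{j\in I}R_jU_j=0,\qquad
  \sum_{j\in I}R_j\tilde z_j=\sum_{j\in I\cap\tilde I}R_j\tilde R_j .
\end{equation}
The first identity and \eqref{eq:lln} give
\begin{equation}\label{eq:signal}
  \E_0[R_0U_0]\to^P0 .
\end{equation}
At the test point, $R_0=r_\tau(y_0,\bx_0^\top\hbb)$ and
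$\tilde z_0=\bx_0^\top\tbb$. Gaussian integration by parts in $\bP\bx_0$, given
$(y_0,U_0)$, yields
\[
  \E_0[R_0\tilde z_0]
  =(\bw^\top\tbb)\,\E_0[R_0U_0]+(\hbb^\top\bP\tbb)\,\E_0[R_0']
  =\frac{\hbb^\top\bP\tbb}{q\delta}+\op(1).
\]
Now apply \eqref{eq:lln} to each side of the second identity in
\eqref{eq:score}. We obtain the key relation
\begin{equation}\label{eq:key}
  \hbb^\top\bP\tbb
  =\frac1p\sum_{j\in I\cap\tilde I}R_j\tilde R_j+\op(1)
  =\frac{|I\cap\tilde I|}p\,\E_0[R_0\tilde R_0]+\op(1).
\end{equation}

The next two steps use the following consequence of compactness. Let $\Psi$ be
continuous on a closed set $\Theta\subset\R^k$, with a single zero $\theta_*$.
If $\theta_n\in\Theta$, $\theta_n=\Op(1)$ and $\Psi(\theta_n)\to^P0$, then
$\theta_n\to^P\theta_*$.

\paragraph{Step 2: equal subsamples.}
Let $\hat a=\bw^\top\hbb$ and $\hat\sigma=\|\bP\hbb\|$. Given the training data,
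$(y_0,U_0,z_0)$ has the law of $(y,U,\hat aU+\hat\sigma G)$. So \eqref{eq:key}
with $\tilde I=I$, \eqref{eq:signal} and \eqref{eq:trace} say that the triple
$(\hat a,\hat\sigma,\tau)=\Op(1)$ satisfies the three equations
\eqref{eq:system} up to $\op(1)$.

By dominated convergence these equations are continuous on
$\Theta=\R\times[0,\infty)^2$, or on $\Theta=\{0\}\times[0,\infty)^2$ in robust
regression. The third equation rules out solutions with $\gamma=0$. If
$\sigma=0$, the first then forces $\ell_y'(aU)=0$ almost surely. This is
impossible, since the logistic $\ell_y'$ never vanishes, and since
$\rho'(\eps)\ne0$ whenever $\eps\ne0$. By (U) there is a single solution in
$\Theta$, and therefore
\begin{equation}\label{eq:single}
  (\hat a,\hat\sigma,\tau)\to^P(a,\sigma,\gamma).
\end{equation}
The triple $(\tilde a,\tilde\sigma,\tilde\tau)$ built from $\tilde I$ has the
same limit.

\paragraph{Step 3: the correlation and its estimate.}
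Assume now that $|I\cap\tilde I|/n\to q^2$. Let
$\hat\eta=\hbb^\top\bP\tbb/(\hat\sigma\tilde\sigma)\in[-1,1]$, with $0/0=0$.
Given the training data, $(y_0,z_0,\tilde z_0)$ has the law of
$(y,\hat aU+\hat\sigma G,\tilde aU+\tilde\sigma\tilde G)$, where
$(G,\tilde G)$ is a standard normal pair with correlation $\hat\eta$,
independent of $(y,U)$. Hence $\E_0[R_0\tilde R_0]$ is a fixed continuous
function of the two triples and of $\hat\eta$. It is uniformly continuous on
bounded sets, so \eqref{eq:key} and \eqref{eq:single} give
\[
  \sigma^2\hat\eta=\sigma^2F(\hat\eta)+\op(1).
\]
By Proposition~\ref{prop:eta}, $\hat\eta\to^P\eta$. This proves
\eqref{eq:overlap}.

By \eqref{eq:exact}, the first statistic in \eqref{eq:estimation} equals
\[
  \frac{\hat\gamma(I)}{\tau}\cdot\frac{\hat\gamma(\tilde I)}{\tilde\tau}\cdot
  \frac1p\sum_{j\in I\cap\tilde I}R_j\tilde R_j ,
\]
which is $\hbb^\top\bP\tbb+\op(1)$ by \eqref{eq:trace} and \eqref{eq:key}. The
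same computation with $\tilde I=I$ shows that the second statistic is
$\hat\sigma^2+\op(1)$. This proves \eqref{eq:estimation}.

\paragraph{Step 4: the fitted values.}
Let $i\in I\cap\tilde I$, $\hbb^i=\hbb(I\setminus\{i\})$ and
$\tbb^i=\hbb(\tilde I\setminus\{i\})$. Apply the Gram--Schmidt procedure to
$\bP\hbb^i,\bP\tbb^i$ to get orthonormal vectors $\be_1,\be_2$ in the range of
$\bP$. If the procedure degenerates, use a fixed such pair. Set
\[
  G_i=\bx_i^\top\be_1,\qquad
  \tilde G_i=\bx_i^\top\bigl(\eta\,\be_1+\sqrt{1-\eta^2}\,\be_2\bigr).
\]
The vectors $\be_1,\be_2$ do not depend on observation $i$. So
$(G_i,\tilde G_i)$ is a standard normal pair with correlation $\eta$,
independent of $(y_i,U_i)$. By Lemma~\ref{lem:loo}, $\hbb^i$ and $\tbb^i$ are
within $\op(1)$ of $\hbb$ and $\tbb$. By Steps 2 and 3, their coefficients on
$(\bw,\be_1,\be_2)$ therefore tend to $(a,\sigma,0)$ and
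$(a,\sigma\eta,\sigma\sqrt{1-\eta^2})$. Lemma~\ref{lem:loo} with $j=i$ now gives
\[
  z_i=\bx_i^\top\hbb^i+\op(1)=aU_i+\sigma G_i+\op(1),\qquad
  \tilde z_i=aU_i+\sigma\tilde G_i+\op(1).
\]
We have $\bx_i^\top\hbb=\prox[\tau\ell_{y_i}](z_i)$ and
$\bx_i^\top\tbb=\prox[\tilde\tau\ell_{y_i}](\tilde z_i)$, with
$\tau,\tilde\tau\to^P\gamma$. The proximal map is jointly continuous and its
arguments are $\Op(1)$, so the norm in \eqref{eq:law} is $\op(1)$. The sequence
of indices $i$ was arbitrary, and \eqref{eq:law} follows by bounded convergence.
\qed

\section{Auxiliary lemmas}\label{sec:lemmas}

We keep the conventions of Section~\ref{sec:proof}. Here $I$ and $\tilde I$ are
any deterministic sets of size $qn$.

\subsection{A lower bound on the Hessian}

Let $m\ge p$ and $t>0$. With probability at least $1-2e^{-t^2/2}$, all singular
values of an $m\times p$ matrix with iid $N(0,1)$ entries lie between
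$\sqrt m-\sqrt p-t$ and $\sqrt m+\sqrt p+t$ \cite[Theorem II.13]{DS01}. In
particular $\|\bX\|\le3\sqrt n$ with high probability.

\begin{lemma}\label{lem:curvature}
There is a constant $c>0$ such that, if $|K|=qn-1$, then with high probability
$\bH_K(\bb)\succeq cn\bI_p$ for all $\bb$ with $\|\bb\|\le B$.
\end{lemma}

\begin{proof}
Let $s=(\sqrt q-\delta^{-1/2})/3>0$. Choose $\alpha>0$ so small that
$\alpha\log(e/\alpha)\le s^2/4$ and, for large $n$,
$\sqrt{|K|-\alpha n}-\sqrt p\ge2s\sqrt n$. At most $(e/\alpha)^{\alpha n}$ sets
$S\subset K$ have $|K\setminus S|\le\alpha n$. By a union bound with
$t=s\sqrt n$, with high probability all of them satisfy
$\sum_{l\in S}\bx_l\bx_l^\top\succeq s^2n\bI_p$.

Choose $T$ with $\PP(|y_1|>T)<\alpha/2$ and $9B^2/T^2\le\alpha/2$. With high
probability, at most $\alpha n/2$ indices have $|y_l|>T$, and
$\|\bX\|\le3\sqrt n$. For each $\bb$ with $\|\bb\|\le B$, at most $\alpha n/2$
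indices then have $|\bx_l^\top\bb|>T$. Drop both groups from the sum
$\bH_K(\bb)$. The claim follows with
$c=s^2\min\{\ell_y''(u):y\in\mathcal Y,\ |y|\le T,\ |u|\le T\}>0$.
\end{proof}

\subsection{Deleting one observation}

A superscript $i$ marks a quantity computed from $I\setminus\{i\}$ and
$\tilde I\setminus\{i\}$ in place of $I$ and $\tilde I$. Note that
$z_i^i=\bx_i^\top\hbb^i$ by \eqref{eq:z}.

\begin{lemma}\label{lem:loo}
For $1\le i\le n$ and $0\le j\le n$, we have $\tau=\Op(1)$, $z_j=\Op(1)$ and
\[
  \|\hbb-\hbb^i\|+|\tau-\tau^i|+|z_j-z_j^i|=\op(1).
\]
If $i\in I$, then also $\kappa_i-\tau=\op(1)$.
\end{lemma}

\begin{proof}
The differences vanish when $i\notin I$, so let $i\in I$. Put
\[
  K=I\setminus\{i\},\qquad \bDelta=\hbb-\hbb^i,\qquad
  \bH_t=\bH_K(\hbb^i+t\bDelta),\qquad \bar\bH=\int_0^1\bH_t\,dt .
\]
By (B) and Lemma~\ref{lem:curvature}, with high probability both minimizers
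exist and have norm at most $B$, $\bH_t\succeq cn\bI_p$ for all $t\in[0,1]$, and
$\|\bX\|\le3\sqrt n$. The pointwise relations below are on this event. Since
$\bH_I(\hbb)\succeq\bH_1$, we have $\tau\le1/c$. Subtracting the two score
equations gives
\begin{equation}\label{eq:delta}
  \bDelta=-\ell_{y_i}'(\bx_i^\top\hbb)\,\bar\bH^{-1}\bx_i,
  \qquad\text{so that}\qquad \|\bDelta\|\le\frac3{c\sqrt n}.
\end{equation}

\emph{The other fitted values.} We claim that
\begin{equation}\label{eq:others}
  \bx_j^\top\hbb=\Op(1),\qquad \bx_j^\top\bDelta=\op(1)\qquad(j\ne i).
\end{equation}
For $j\notin I$ this holds because $\bx_j$ is independent of $(\hbb,\bDelta)$.
For $j\in K$ it follows from $\|\bX\hbb\|\le3B\sqrt n$ and
$\|\bX\bDelta\|\le9/c$, because exchangeable variables $(V_l)_{l\in K}$ satisfy
$\PP(|V_j|>t)\le\PP(\sum_lV_l^2>C)+C/(t^2|K|)$ for all $C,t>0$. As $i$ is
arbitrary, $z_j=\Op(1)$ for every $j$.

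For $l\in K$, let $\omega_l\in[0,1]$ be the oscillation of $\ell_{y_l}''$ on the
segment between $\bx_l^\top\hbb^i$ and $\bx_l^\top\hbb$. The $\omega_l$ have a
common law, and $\omega_l\to^P0$ by \eqref{eq:others} and the continuity in
\eqref{eq:loss}. Taking expectations shows that
\begin{equation}\label{eq:omega}
  \sum_{l\in K}\omega_l^4\le\sum_{l\in K}\omega_l=\op(n).
\end{equation}

\emph{Traces and quadratic forms.} We use the identity
$\bH_0^{-1}-\bN^{-1}=\bN^{-1}(\bN-\bH_0)\bH_0^{-1}$. With $\bN=\bH_I(\hbb)$ it
gives
\[
  |\tau-\tau^i|\le\Bigl(1+\sum_{l\in K}\omega_l\Bigr)
  \frac{\|\bX\|^2}{(cn)^2}=\op(1).
\]
Let $v_l=\bx_l^\top\bH_0^{-1}\bx_i$, and condition on the observations in $K$.
They determine $\bH_0$ and are independent of $\bx_i$. The form
$\bx_i^\top\bH_0^{-1}\bx_i$ has conditional mean $\tau^i$ and conditional
variance $2\tr[\bH_0^{-2}]=\Op(1/n)$. The sum $\sum_{l\in K}v_l^4$ has
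conditional mean $3\sum_{l\in K}\|\bH_0^{-1}\bx_l\|^4=\Op(1/n)$. Hence
\[
  \bx_i^\top\bH_0^{-1}\bx_i=\tau+\op(1),\qquad \sum_{l\in K}v_l^4=\Op(1/n).
\]
For $\bN\in\{\bH_1,\bar\bH\}$, the same identity and H\"older's inequality give
\[
  |\bx_i^\top(\bH_0^{-1}-\bN^{-1})\bx_i|
  \le\sum_{l\in K}\omega_l\,|v_l|\,|\bx_l^\top\bN^{-1}\bx_i|
  \le\Bigl(\sum_{l\in K}\omega_l^4\Bigr)^{1/4}
     \Bigl(\sum_{l\in K}v_l^4\Bigr)^{1/4}\|\bX\bN^{-1}\bx_i\| .
\]
The last factor is at most $9/c$, so the bound is $\op(1)$ by
\eqref{eq:omega}. Thus both $\kappa_i=\bx_i^\top\bH_1^{-1}\bx_i$ and
$\bx_i^\top\bar\bH^{-1}\bx_i$ equal $\tau+\op(1)$.

\emph{The corrected fitted values.} For $j\ne i$, \eqref{eq:loss} and
\eqref{eq:others} give
$|z_j-z_j^i|\le(1+\tau)|\bx_j^\top\bDelta|+|\tau-\tau^i|=\op(1)$. For $j=i$,
\eqref{eq:delta} gives
\[
  z_i-z_i^i=\ell_{y_i}'(\bx_i^\top\hbb)\,
  \bigl(\tau-\bx_i^\top\bar\bH^{-1}\bx_i\bigr)=\op(1).\qedhere
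\]
\end{proof}

\subsection{A law of large numbers}

\begin{lemma}\label{lem:lln}
Let $f$ be a fixed continuous function on
$\mathcal Y\times\R^3\times[0,\infty)^2$ that satisfies \eqref{eq:moment}. Then
\eqref{eq:lln} holds for every deterministic $S\subset[n]$.
\end{lemma}

\begin{proof}
Clipping $f$ to $[-T,T]$ changes it by at most $f^2/T$. By \eqref{eq:moment},
letting $T\to\infty$ after $n\to\infty$, we may assume that $f$ is bounded. Put
\[
  W_j=f(\xi_j)-\E_0[f(\xi_0)],\qquad W_j^i=f(\xi_j^i)-\E_0[f(\xi_0^i)].
\]
Lemma~\ref{lem:loo}, applied to $I$ and to $\tilde I$, gives $\xi_j=\Op(1)$ and
$\xi_j-\xi_j^i=\op(1)$ along every sequence of indices, including $j=0$. Since
$f$ is bounded and continuous, $\max_{i,j}\E|W_j-W_j^i|\to0$.

Let $i\ne j$ be in $[n]$, and condition on the observations in
$[n]\setminus\{i\}$. Then $W_j^i$ is fixed. The vectors $\xi_i^i$ and $\xi_0^i$
have the same conditional law, because observation $i$ is now a test point for
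both estimators. So $W_i^i$ is conditionally centered, and $\E[W_i^iW_j^i]=0$.
It follows that $\max_{i\ne j}|\E[W_iW_j]|\to0$, and
\[
  \E\Bigl[\Bigl(\frac1n\sum_{j\in S}W_j\Bigr)^2\Bigr]
  \le\frac{4\sup f^2}n+\max_{i\ne j}|\E[W_iW_j]|\to0 .\qedhere
\]
\end{proof}

\section{Conclusion}

The analytic work, in Lemmas~\ref{lem:curvature} and~\ref{lem:loo}, concerns one
estimator at a time. Stability under deletion passes to a pair of estimators at
no cost, and the score equation then determines their correlation. The size of
the overlap is first used in Step~3. The same proof therefore covers
deterministic subsamples with $|I\cap\tilde I|/n\to\lambda\in[0,q)$, with
$\lambda$ in place of $q^2$ in the definition of $F$.

The argument is qualitative. It proves the theorems of \cite{BK24} as stated,
but not the $n^{-1/2}$ rates obtained there for some intermediate quantities.
Like the original proof, it needs $\ell_y''$ to be positive and continuous, so
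it does not cover the Huber loss.

\begin{thebibliography}{KPD{\etalchar{+}}24}
\small

\bibitem[BE02]{BE02} O. Bousquet and A. Elisseeff.
Stability and generalization.
\emph{J. Mach. Learn. Res.} 2, 2002.

\bibitem[Bel25]{Bel25} P. C. Bellec.
Simultaneous analysis of approximate leave-one-out cross-validation and
mean-field inference I. arXiv:2501.02624, 2025.

\bibitem[BK23]{BK23} P. C. Bellec and T. Koriyama.
Existence of solutions to the nonlinear equations characterizing the precise
error of M-estimators. arXiv:2312.13254, 2023.

\bibitem[BK24]{BK24} P. C. Bellec and T. Koriyama.
Asymptotics of resampling without replacement in robust and logistic
regression. arXiv:2404.02070, 2024.

\bibitem[CL26]{CL26} H. Cui and Y. M. Lu.
Asymptotic theory of iterated empirical risk minimization, with applications to
active learning. arXiv:2601.23031, 2026.

\bibitem[CS20]{CS20} E. J. Cand\`es and P. Sur.
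The phase transition for the existence of the maximum likelihood estimate in
high-dimensional logistic regression. \emph{Ann. Statist.} 48, 2020.

\bibitem[CVD+24]{CVD24} L. Clart\'e, A. Vandenbroucque, G. Dalle, B. Loureiro,
F. Krzakala and L. Zdeborov\'a.
Analysis of bootstrap and subsampling in high-dimensional regularized
regression. \emph{UAI}, 2024.

\bibitem[DM16]{DM16} D. Donoho and A. Montanari.
High dimensional robust M-estimation: asymptotic variance via approximate
message passing. \emph{Probab. Theory Related Fields} 166, 2016.

\bibitem[DS01]{DS01} K. R. Davidson and S. J. Szarek.
Local operator theory, random matrices and Banach spaces.
In \emph{Handbook of the Geometry of Banach Spaces}, vol.~I, 2001.

\bibitem[DW79]{DW79} L. Devroye and T. Wagner.
Distribution-free inequalities for the deleted and holdout error estimates.
\emph{IEEE Trans. Inform. Theory} 25, 1979.

\bibitem[EBB+13]{EBBLY13} N. El Karoui, D. Bean, P. J. Bickel, C. Lim and B. Yu.
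On robust regression with high-dimensional predictors.
\emph{Proc. Natl. Acad. Sci. USA} 110, 2013.

\bibitem[EK13]{EK13} N. El Karoui.
Asymptotic behavior of unregularized and ridge-regularized high-dimensional
robust regression estimators: rigorous results. arXiv:1311.2445, 2013.

\bibitem[KB25]{KB25} T. Koriyama and P. C. Bellec.
Phase transitions for the existence of unregularized M-estimators in single
index models. \emph{ICML}, 2025. arXiv:2501.03163.

\bibitem[KPD+24]{KPDTB24} T. Koriyama, P. Patil, J.-H. Du, K. Tan and
P. C. Bellec.
Precise asymptotics of bagging regularized M-estimators.
arXiv:2409.15252, 2024.

\bibitem[MLC19]{MLC19} X. Mai, Z. Liao and R. Couillet.
A large scale analysis of logistic regression: asymptotic performance and new
insights. \emph{ICASSP}, 2019.

\bibitem[RM20]{RM20} K. Rahnama Rad and A. Maleki.
A scalable estimate of the out-of-sample prediction error via approximate
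leave-one-out cross-validation. \emph{J. R. Stat. Soc. Ser. B} 82, 2020.

\bibitem[SC19]{SC19} P. Sur and E. J. Cand\`es.
A modern maximum-likelihood theory for high-dimensional logistic regression.
\emph{Proc. Natl. Acad. Sci. USA} 116, 2019. arXiv:1803.06964.

\bibitem[SCC19]{SCC19} P. Sur, Y. Chen and E. J. Cand\`es.
The likelihood ratio test in high-dimensional logistic regression is
asymptotically a rescaled chi-square.
\emph{Probab. Theory Related Fields} 175, 2019.

\bibitem[TAH18]{TAH18} C. Thrampoulidis, E. Abbasi and B. Hassibi.
Precise error analysis of regularized M-estimators in high dimensions.
\emph{IEEE Trans. Inform. Theory} 64, 2018.

\end{thebibliography}
\end{document}
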